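\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Torsion growth for $S$-arithmetic groups]
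{Exponential growth of torsion for $S$-arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a simply connected, almost $\Q$-simple algebraic group over $\Q$.
Write $K_\infty$ for a maximal compact subgroup of $G(\R)$ and $d$ for the
dimension of $X=G(\R)/K_\infty$. Throughout the paper we assume that
$$\rk G-\rk K_\infty=1,$$
so that $d$ is odd. Examples are $\SL_3$, $\SL_4$, the spin groups of signature
$(a,b)$ with $ab$ odd and $a+b\ge4$, and the restriction of scalars of $\SL_2$
from an imaginary quadratic field. Let $V\ne0$ be a rational representation of
$G$ which is \emph{strongly acyclic}, in the sense that no irreducible
constituent of $V_\C$ is isomorphic to its twist by the Cartan involution. Such
representations exist for every $G$ as above \cite[\S8.1]{BV}. We fix a lattice
$M\subset V$ and a faithful representation $G\subset\GL_N$ which contains $V$ as
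a direct summand, with $M=V\cap\Z^N$. If a group $\Gamma$ has finite cohomology
with coefficients in a module $A$, we put
$$e(\Gamma,A)=\sum_i(-1)^i\log|H^i(\Gamma,A)|.$$
Let $t_V$ be the $L^2$-analytic torsion of $(X,V)$ per unit volume. By
\cite[Proposition 5.2]{BV} it satisfies $(-1)^{(d-1)/2}t_V>0$. For anisotropic
$G$, Bergeron and Venkatesh \cite{BV} proved that
\begin{equation}\label{1.1}
\lim_{n\to\infty}\frac{e(\Lambda_n,M)}{\vol(\Lambda_n\ba X)}=-t_V
\end{equation}
along towers of congruence subgroups $\Lambda_n\subset G(\Z)$ whose injectivity
radius tends to infinity. Thus the cohomology grows exponentially with the
index.

Now let $S$ be a non-empty finite set of primes. Put $M_S=M\otimes\Z[1/S]$ and
$G_S=\prod_{p\in S}G(\Q_p)$, and let $r_S$ be the dimension of the Bruhat--Tits
building of $G_S$. For a torsion free congruence subgroup $\Gamma$ of
$G(\Z[1/S])$ set
\begin{equation}\label{1.2}
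\vol_S(\Gamma)=\sum_F(-1)^{\dim F}\vol(\Gamma_F\ba X),
\end{equation}
where $F$ runs over the faces of a closed chamber and $\Gamma_F$ is the
stabilizer of $F$. This is the covolume of $\Gamma$ when $G_S$ carries Serre's
Euler--Poincar\'e measure \cite{Se}. It is proportional to the index of $\Gamma$
and has the sign $(-1)^{r_S}$. The groups $H^i(\Gamma,M_S)$ are finite, and the
natural extension of (\ref{1.1}) reads
\begin{equation}\label{1.3}
\lim_{n\to\infty}\frac{e(\Gamma_n,M_S)}{\vol_S(\Gamma_n)}=-t_V.
\end{equation}
In particular one expects $S$-arithmetic groups to have exponential torsion
growth.

The work that followed \cite{BV} has dealt with arithmetic groups. Exponential
growth was obtained for Bianchi groups by Pfaff \cite{Pf} (see also \cite{Rai}),
and for further groups of $\Q$-rank one by M\"uller and Rochon \cite{MR1,MR2}
(see also \cite{Be}). In higher rank, Matz and M\"uller \cite{MM} studied the
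limit of a regularized analytic torsion. In degrees below the $\Q$-rank,
subexponential bounds are proved in \cite{ABFG}. Calegari and Venkatesh
\cite{CV} relate the homology of $S$-arithmetic subgroups of inner forms of
$\GL_2$ to the torsion which is new at $S$. We know of no exponential lower
bound in the literature for a group $G(\Z[1/S])$ with $r_S>0$, even when $G$ is
anisotropic.

The obvious approach to (\ref{1.3}) is to let $\Gamma$ act on the building,
which gives
\begin{equation}\label{1.4}
e(\Gamma,M_S)=\sum_F(-1)^{\dim F}e(\Gamma_F,M_S)
\end{equation}
whenever the right hand side is defined, and then to apply (\ref{1.1}) to the
arithmetic groups $\Gamma_F$. There are two obstacles. If $G$ is isotropic, the
$\Gamma_F$ have Eisenstein cohomology and (\ref{1.1}) does not apply. The second
obstacle is present for every $G$. Inverting $S$ destroys the $p$-primary
torsion for $p\in S$, and (\ref{1.1}) says nothing about the primes at which the
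torsion sits. It is conceivable that all of the growth disappears.

We shall overcome both obstacles as soon as the primes in $S$ are large.

\begin{theo}\label{th1.1}
Let $s\ge1$ and $\eps>0$. There is a number $p_0=p_0(G,M,s,\eps)$ with the
following property. For every non-empty set $S$ of at most $s$ primes, all
greater than $p_0$, there is a decreasing sequence of torsion free congruence
subgroups $\Gamma_n\subset G(\Z[1/S])$ with trivial intersection such that the
limit below exists and
$$\Big|\lim_{n\to\infty}\frac{e(\Gamma_n,M_S)}{\vol_S(\Gamma_n)}+t_V\Big|
\le\eps.$$
\end{theo}

There is no restriction on the $\Q$-rank of $G$. Taking $\eps<|t_V|$ and
comparing signs we get:

\begin{corollary}\label{c1.2}
Let $s\ge1$. For every non-empty set $S$ of at most $s$ sufficiently large
primes, $G(\Z[1/S])$ has a tower of congruence subgroups $\Gamma_n$ with trivial
intersection such that
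$$\liminf_{n\to\infty}\frac1{[G(\Z[1/S]):\Gamma_n]}
\sum_{i\equiv\frac{d+1}2+r_S\ (2)}\log|H^i(\Gamma_n,M_S)|>0.$$
\end{corollary}

For example, for all but finitely many primes $p$, the group $\SL_3(\Z[1/p])$
has a congruence tower along which the odd degree cohomology with coefficients
in $\Z[1/p]^3$ is finite and grows exponentially. The theorem stops short of
(\ref{1.3}): we obtain the expected constant only up to $\eps$, we have to
choose the tower, and $p_0$ is not effective.

Here is the plan of the proof. In sections 2 and 3 we remove the first obstacle
by twisting $M$ with a representation that is cuspidal at an auxiliary prime.
The twisted module is acyclic and satisfies the analogue of (\ref{1.1}). With
many auxiliary primes, such twists fill up almost all of the regular
representation. In section 4 we bound the total torsion by a multiple of the
volume, uniformly over a commensurability class. This shows that the chamber
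dominates in (\ref{1.4}). The second obstacle is removed in section 5 by
treating many disjoint sets $S_1,\dots,S_k$ at once. An arithmetic group with
Iwahori level at all their primes is, for each $j$, the stabilizer of a chamber
in an $S_j$-arithmetic group. By the upper bound, its torsion cannot have a
large $S_j$-part for every $j$.

Several of the tools have been used before. Imposing conditions at auxiliary
finite places in order to eliminate the continuous spectrum is the device of the
simple trace formula. It was applied to spectral asymptotics by Labesse and
M\"uller \cite{LM}. The exhaustion function of section 2 is a variant of
Raghunathan's \cite{Rag}. Exhausting by compact manifolds with boundary in order
to compute torsion is the method of L\"uck and Schick \cite{LS}. The idea of
playing a polynomial distortion against a power saving in the size of the
boundary appears in \cite{ABFG}.

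\section{Truncation and cuspidal twists}

Let $K_p^0=G(\Q_p)\cap\GL_N(\Z_p)$. An arithmetic group
$$\Lambda=G(\Q)\cap\prod_pK_p$$
will be called \emph{admissible} if the $K_p$ are open and compact, $K_p=K_p^0$
for almost all $p$, and $K_2$ is the principal congruence subgroup of level $4$
in $K_2^0$. Such a group is torsion free. For $n\ge2$ let $\Lambda_n$ be its
principal congruence subgroup of level $2^n$, and let $Y_n=\Lambda_n\ba X$. We
call a constant \emph{universal} if it depends only on $G\subset\GL_N$ and $M$.
Other constants may depend on $\Lambda$ and on the coefficients, but never on
$n$.

Let $L$ be a $\Lambda$-module, free of finite rank over $\Z$, on which $\Lambda$
acts through a finite quotient. We denote the action by $\rho$ and give $L_\R$
an invariant inner product. We call $L$ \emph{cuspidal} if for every proper
parabolic $\Q$-subgroup, with unipotent radical $U$, the group
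$\rho(\Lambda\cap U)$ has odd order and fixes no non-zero vector. The condition
is empty if $G$ is anisotropic. In the rest of this section $G$ is isotropic.

Fix a $K_\infty$-invariant Euclidean norm on the Lie algebra $\gf_\R$ and a
$\Lambda$-stable lattice $\gf_\Lambda\subset\gf_\Q$. With $a=\dim\gf+1$ put
$$f(g)=\frac1a\log\sum_{0\ne v\in\gf_\Lambda}\|\Ad(g^{-1})v\|^{-a}.$$
This is a smooth function on $\Lambda\ba X$, and hence on each $Y_n$.

\begin{lem}\label{l2.1}
The function $f$ is proper and bounded below on $\Lambda\ba X$. There are
$R_0,C,c>0$ such that:
\begin{enumerate}
\item Each covariant derivative of $f$ of positive order has a universal bound,
and $|\nabla f|$ has a universal positive lower bound on $\{f\ge R_0\}$.
\item For $R\ge R_0$, the subset $\{f\ge R\}$ of $\Lambda\ba X$ has volume at
most $Ce^{-cR}$, and $\{f\le R\}$ lies within distance $CR$ of a fixed point.
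\item If $f(g)\ge R_0$, there are a proper parabolic $\Q$-subgroup with
unipotent radical $U$ and generators $u_1,\dots,u_m$ of $\Lambda\cap U$, with
$m\le C$, such that $\|\Ad(g^{-1})\log u_i\|\le Ce^{-cf(g)}$.
\end{enumerate}
\end{lem}

\begin{proof}
A left invariant derivative of $\|\Ad(g^{-1})v\|^{-a}$ is bounded by a universal
multiple of this function. This gives the upper bounds in (1).

Let $P_0$ be a minimal parabolic $\Q$-subgroup. The system of $\Q$-roots is
irreducible. Let $\Delta$ be its basis and $\tilde\alpha$ its highest root. By
reduction theory \cite{Bo}, modulo $\Lambda$ and $K_\infty$ every $g$ has the
form $\xi\omega\exp H$. Here $\xi$ lies in a finite subset of $G(\Q)$, $H$ lies
in the Lie algebra of the split component of $P_0$ and satisfies
$\alpha(H)\ge-C$ for $\alpha\in\Delta$, and both $\omega$ and
$\exp(-H)\omega\exp H$ lie in a compact subset of $P_0(\R)$. Decompose a vector
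$v$ of the lattice $\Ad(\xi^{-1})\gf_\Lambda$ into weight vectors $v_\mu$. The
non-zero $v_\mu$ have norm bounded below, and
\begin{equation}\label{2.1}
e^{\tilde\alpha(H)}\|\Ad(\omega\exp H)^{-1}v\|\asymp
\max_\mu e^{(\tilde\alpha-\mu)(H)}\|v_\mu\|.
\end{equation}
The right hand side is $\gg\|v\|$, and it is bounded for a fixed $v$ of weight
$\tilde\alpha$. Hence $f=\tilde\alpha(H)+O(1)$. It follows that $f$ is proper
and bounded below. The density of the invariant measure in these coordinates is
$O(e^{-\tilde\alpha(H)})$, so (2) follows too.

Choose $\beta\in\Delta$ with $\beta(H)$ maximal, so that $\beta(H)\asymp f$ when
$f$ is large. Let $U_\beta$ be the unipotent radical of the corresponding
maximal parabolic subgroup. Then $\Ad(\omega\exp H)^{-1}$ has norm
$O(e^{-\beta(H)})$ on the Lie algebra of $U_\beta$. Fixed generators of the
finitely many groups $\Lambda\cap\xi U_\beta\xi^{-1}$ therefore satisfy (3).

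Finally let $\varpi$ be the fundamental coweight dual to $\beta$, and let
$W\subset\gf$ be its eigenspace for the largest eigenvalue
$\tilde\alpha(\varpi)\ge1$. The space $W$ is stable under $P_0$. So when $H$ is
replaced by $H+t\varpi$, the terms of the series with $v\in W$ are multiplied by
$e^{at\tilde\alpha(\varpi)}$. For $v\notin W$ the quantity (\ref{2.1}) is
$\gg\max(\|v\|,e^{\beta(H)})$. These terms therefore make up a fraction
$O(e^{-\beta(H)})$ of the sum. Thus the derivative of $f$ at $t=0$ is
$\tilde\alpha(\varpi)+O(e^{-\beta(H)})$, which is at least $1/2$ for large $f$.
\end{proof}

For $R\ge R_0+3$ put
$$Y_n(R)=\{f\le R\}\subset Y_n,\qquad Z_n(R)=\{R-2\le f\le R\}\subset Y_n.$$
Let $\Phi$ be the flow of $\nabla f/|\nabla f|^2$ on $\{f\ge R_0\}$. It retracts
$Y_n$ onto the compact manifold with boundary $Y_n(R)$.

Let $E$ be the flat bundle on $Y_n$ attached to $V_\R\otimes L_\R$. We give it
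the metric $h$ defined by the inner product on $L_\R$ and an admissible inner
product on $V_\R$. Write $\nabla$ for the canonical metric connection on
$E$-valued forms and $\|\cdot\|_1$ for the associated first Sobolev norm, and
put
$$\cD(\phi)=\|d\phi\|^2+\|d^*\phi\|^2.$$
By \cite[Lemma 4.1]{BV} and its proof there is a universal $c_V>0$ such that,
for every unitary representation $\pi$ of $G(\R)$, the Laplacian of the
$(\gf,K_\infty)$-complex of $\pi\otimes V$ is at least $c_V$. In particular
\begin{equation}\label{2.2}
\cD(\phi)\ge c_V\|\phi\|^2
\end{equation}
for compactly supported forms on $Y_n$. Apply this to the product of a form
$\phi$ on $Y_n(R)$ with a function of $f$ that equals $1$ for $f\le R-2$ and $0$
for $f\ge R-1$. We obtain
\begin{equation}\label{2.3}
\|\phi\|^2\le C\big(\cD(\phi)+\|\phi\|^2_{Z_n(R)}\big),
\end{equation}
with $C$ independent of $R$ and $n$. Laplacians on manifolds with boundary will
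always carry absolute boundary conditions.

\begin{prop}\label{p2.2}
Let $L$ be cuspidal. There are $B,c>0$ such that, for all large $n$, the
Laplacian on $E$-valued forms on $Y_n(Bn)$ is at least $c$ in every degree.
\end{prop}

\begin{proof}
Write $R=Bn$ and $Z=Z_n(R)$. Let $\phi$ be a smooth form on $Y_n(R)$ whose
normal component vanishes on the boundary. Apply the divergence theorem to a
cutoff of $|\phi|^2\nabla f$. By Lemma \ref{l2.1}(1) this gives
\begin{equation}\label{2.4}
\int_{f=y}|\phi|^2\le C\|\phi\|\,\|\phi\|_1,\qquad R-1\le y\le R.
\end{equation}
The curvatures and the second fundamental form of the boundary are uniformly
bounded, and so is the difference between $\nabla$ and the connection defined by
the flat structure of $E$. The Weitzenb\"ock formula with boundary term and
(\ref{2.4}) therefore yield
\begin{equation}\label{2.5}
\|\phi\|_1^2\le C\big(\cD(\phi)+\|\phi\|^2\big).
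\end{equation}
Note that the injectivity radius plays no role in these estimates.

We claim that if $B$ is large enough, then for each small $\sigma>0$ and all
large $n$
\begin{equation}\label{2.6}
\|\phi\|_Z^2\le C\sigma\|\phi\|_1^2,
\end{equation}
where $C$ does not depend on $\sigma$. For small $\sigma$, the inequalities
(\ref{2.3}), (\ref{2.5}) and (\ref{2.6}) give $\|\phi\|^2\le C\cD(\phi)$, which
is the proposition.

To prove the claim, view $\phi$ as a $K_\infty$-equivariant function on
$\{f\le R\}\subset G(\R)$ with $\phi(\gamma g)=\rho(\gamma)\phi(g)$ for
$\gamma\in\Lambda_n$. Its left invariant differential satisfies
$|D\phi|\le C(|\phi|+|\nabla\phi|)$. Let $\Omega$ be the ball of radius $\sigma$
about $1$ in $G(\R)$. Suppose that
\begin{equation}\label{2.7}
R-3\le f(g_0)\le R-C_1\sigma,
\end{equation}
where $C_1$ is chosen so that $f$ differs from $f(g_0)$ by at most $C_1\sigma$
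on $g_0\Omega^2$. Take the elements $u_i$ attached to $g_0$ by Lemma
\ref{l2.1}(3) and put $\gamma_i=u_i^{2^n}\in\Lambda_n$. Since $\rho(u_i)$ has
odd order, the $\rho(\gamma_i)$ generate $\rho(\Lambda\cap U)$ and so have no
common fixed vector. Since $\rho$ has finite image, it follows that
$$|\phi(g)|\le C\sum_i|\phi(\gamma_ig)-\phi(g)|.$$
For $g\in g_0\Omega$ we have $\|\Ad(g^{-1})\log\gamma_i\|\le C2^ne^{-cBn}$. We
fix $B$ so that this tends to zero. For large $n$ the path
$\exp(t\log\gamma_i)g$, $0\le t\le1$, then has length less than $\sigma$ and
stays in $g_0\Omega^2$. By left invariance of the Haar measure,
$$\int_{g_0\Omega}|\phi|^2\le C\sigma^2\int_{g_0\Omega^2}|D\phi|^2.$$
Now integrate over all $g_0\in\Lambda_n\ba G(\R)$ satisfying (\ref{2.7}). As
$\vol(\Omega^2)\le C\vol(\Omega)$, Fubini's theorem shows that the integral of
$|\phi|^2$ over $\{R-2\le f\le R-2C_1\sigma\}$ is at most
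$C\sigma^2\|\phi\|_1^2$. By (\ref{2.4}), the rest of $Z$ contributes at most
$C\sigma\|\phi\|_1^2$. This proves (\ref{2.6}).
\end{proof}

The manifolds $Y_n(Bn)$ are badly collapsed near the boundary. For heat kernel
estimates we truncate much lower. An element $\gamma\ne1$ of $\Lambda_n$ has
bounded denominators and is congruent to $1$ modulo $2^n$. So it has norm
$\gg2^n$ and moves the base point of $X$ by at least $cn-C$. Since $\Lambda_n$
is normal in $\Lambda$, Lemma \ref{l2.1}(2) provides $b$ with $0<b<B$ such that
the injectivity radius of $Y_n$ on $\{f\le bn+1\}$ tends to infinity.

Use $\Phi$ to identify $\{bn-1\le f\le bn\}$ with
$[bn-1,bn]\times\partial Y_n(bn)$. With a fixed cutoff function, interpolate on
this collar between the given Riemannian metric and the product metric. Replace
$h$ by its pull-back under a fixed reparametrization of the interval which is
the identity near $bn-1$ and constant near $bn$. We denote by $W_n$ the manifold
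$Y_n(bn)$ with these metrics. Both are products near the boundary, and the
metric on $\det E$ is still flat. By Lemma \ref{l2.1}(1), for large $n$ the
double of $W_n$ has bounded geometry with \emph{universal} constants. The same
holds for the bundle $E$ on it.

\begin{corollary}\label{c2.3}
Let $L$ be cuspidal. For large $n$, all eigenvalues of the Laplacian on
$E$-valued forms on $W_n$ are at least $e^{-Cn}$. In particular
$H^*(\Lambda_n,V\otimes L)=0$.
\end{corollary}

\begin{proof}
By Hodge theory, the Laplacian is at least $\lambda>0$ in all degrees if and
only if every closed $L^2$-form $\phi$ can be written as $d\psi$ with
$\|\psi\|^2\le\lambda^{-1}\|\phi\|^2$. Stretching a collar along $\Phi$ gives a
diffeomorphism $W_n\to Y_n(Bn)$, which lifts to the flat bundles. The flow is
applied for a time at most $Bn$, and its generator has bounded derivatives. So
the diffeomorphism changes $L^2$-norms of forms by a factor at most $e^{Cn}$,
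and we conclude by Proposition \ref{p2.2}.
\end{proof}

\section{The analytic torsion}

We can now evaluate the torsion of a cuspidal twist.

\begin{prop}\label{p3.1}
Let $\Lambda\subset G(\Z)$ be admissible and let $L$ be a cuspidal
$\Lambda$-module. Then $H^*(\Lambda_n,M\otimes L)$ is finite for large $n$, and
$$\lim_{n\to\infty}\frac{e(\Lambda_n,M\otimes L)}{\vol(Y_n)}=-t_V\rk L.$$
\end{prop}

\begin{proof}
We treat the isotropic case. For anisotropic $G$ one takes $W_n=Y_n$. There are
then no small eigenvalues by (\ref{2.2}), and the argument is that of \cite{BV}.

Finiteness follows from Corollary \ref{c2.3}. Let $\Delta_q$ be the Laplacian on
$E$-valued $q$-forms on $W_n$. Put
$$\theta_n(t)=\sum_q(-1)^qq\Tr e^{-t\Delta_q},$$
and let $\theta(t)$ be the analogous sum of pointwise traces of the heat kernels
of $(X,V)$. For $T\ge1$ write
$$I_T(\theta)=\frac12\frac{d}{dz}\Big|_{z=0}
\Big(\frac1{\Gamma(z)}\int_0^Tt^{z-1}\theta(t)\,dt\Big),\qquad
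J_T(\theta)=\frac12\int_T^\infty\theta(t)\,\frac{dt}t.$$
By definition $t_V=I_T(\theta)+J_T(\theta)$, and $I_T(\theta_n)+J_T(\theta_n)$
is the logarithm of the analytic torsion of $(W_n,E)$.

We use the Cheeger--M\"uller theorem \cite{Mu} in the form given by Br\"uning
and Ma \cite{BM} for manifolds with boundary. It states that if the metrics are
products near the boundary and the metric on $\det E$ is flat, then the
logarithms of the analytic torsion and of the Reidemeister torsion differ by a
fixed multiple of $\rk(E)\chi(\partial W_n)$. Here
$\chi(\partial W_n)=2\chi(W_n)=0$, because $d$ is odd and $E$ is acyclic. The
Reidemeister torsion of a rationally acyclic integral local system is the
alternating product of the orders of its cohomology groups \cite[\S2]{BV}. Hence
\begin{equation}\label{3.1}
-e(\Lambda_n,M\otimes L)=I_T(\theta_n)+J_T(\theta_n).
\end{equation}

We first fix $T$ and consider small times. Let $\psi$ be a translate of a fixed
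smooth function of $f$, equal to $0$ for $f\le bn/2-1$ and to $1$ for
$f\ge bn/2$. Its support has volume $w_n=o(\vol Y_n)$ by Lemma \ref{l2.1}(2).
The heat kernel of $W_n$ is obtained by reflection from that of the double. So
bounded geometry gives, uniformly for $0<t\le T$,
$$\Tr(\psi e^{-t\Delta_q})=\sum_{j=0}^da_{j,q}\,t^{(j-d)/2}+O(t^{1/2}w_n),
\qquad a_{j,q}=O(w_n).$$
Every point in the support of $1-\psi$ is the center of a ball, of radius
tending to infinity with $n$, on which $E$ is isometric to $\rk L$ copies of the
bundle $V$ over a ball in $X$. By finite propagation speed \cite{CGT}, the
pointwise heat traces of the two bundles at such a point differ by $o(1)\,t$,
uniformly for $0<t\le T$. Together these estimates give
\begin{equation}\label{3.2}
\lim_{n\to\infty}I_T(\theta_n)/\vol(Y_n)=I_T(\theta)\rk L.
\end{equation}

We turn to large times. Inequality (\ref{2.3}) also holds on $W_n$, since the
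metrics are unchanged where $f\le bn-1$. So there is $c_1>0$ such that every
normalized eigenform with eigenvalue at most $c_1$ has squared norm at least
$c_1$ on $Z_n(bn)$. The heat kernel at time $1$ is bounded on the diagonal. The
number of such eigenvalues is therefore
$$O(\vol Z_n(bn))=O(e^{-cn}\vol Y_n).$$
By Corollary \ref{c2.3} each of them contributes $O(n)$ to $J_T(\theta_n)$, so
their total contribution is $o(\vol Y_n)$. The other eigenvalues contribute at
most a constant times
$$e^{-c_1T}\sum_q\Tr e^{-\Delta_q}=O(e^{-c_1T}\vol Y_n).$$
We insert this and (\ref{3.2}) in (\ref{3.1}), and let first $n$ and then $T$
tend to infinity.
\end{proof}

\section{A uniform upper bound}

For the subgroups of a fixed arithmetic group, a lemma of Gabber (see \cite{So})
bounds the logarithm of the torsion by a multiple of the index. We need a
version in which the group and the coefficients vary. For a subgroup $A$ of a
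standard lattice $\Z^m$, let $\covol(A)\ge1$ be its covolume in $A_\R$.

\begin{lem}\label{l4.1}
Let $\partial\colon A\to A'$ be a homomorphism between subgroups of standard
lattices. Suppose that $A$ is the orthogonal direct sum of subgroups $A_j$ and
that $\partial$ has norm at most $b_j$ on $A_j\otimes\R$. Then
$$|(A'/\partial A)_{\tors}|\le\covol(A)\prod_j(1+b_j)^{\rk A_j}.$$
\end{lem}

\begin{proof}
The left hand side equals $\covol(\partial A)/\covol(A'\cap\Q\partial A)$, which
is at most $\covol(\partial A)$. Moreover
$\covol(\partial A)=\delta\covol(A)/\covol(\ker\partial)$, where $\delta$ is the
product of the non-zero singular values of $\partial$. Finally
$\delta^2\le\det(1+\partial^*\partial)$, and the determinant of a positive
definite matrix is at most the product of the determinants of its diagonal
blocks.
\end{proof}

Let $Q$ be a finite group. We regard $\Z[Q]$ as a standard lattice, and for a
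left ideal $L\subset\Z[Q]$ we put
$$\nu(L)=\rk L+\log\covol(L).$$

\begin{prop}\label{p4.2}
There is a universal constant $C_0$ with the following property. Let $\Lambda$
be admissible, let $\Lambda\to Q$ be a homomorphism to a finite group, and let
$L$ be a left ideal of $\Z[Q]$. Let $M'$ be a $\Lambda$-stable lattice with
$PM\subset M'\subset M$ for some integer $P\ge1$. Then for all large $n$
$$\sum_i\log|H^i(\Lambda_n,M'\otimes L)_{\tors}|\le
C_0(1+\log P)\,\nu(L)\vol(Y_n).$$
\end{prop}

\begin{proof}
All constants in this proof are universal. If $G$ is anisotropic we put
$W_n=Y_n$. For large $n$, $W_n$ has universally bounded geometry and a product
collar. Cover it by the convex balls of a small universal radius $r$ about the
points of a maximal $r$-separated set. Each ball meets boundedly many others.
The \v Cech complex of this cover computes $H^*(\Lambda_n,M'\otimes L)$.

Each $x\in X$ defines a norm on $V_\R$. Let $\kappa_{M'}(x)$ be the ratio of the
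last to the first successive minimum of $M'$ for this norm. The function
$\log\kappa_{M'}$ is Lipschitz and $\Lambda$-invariant, and
$\kappa_{M'}\le P\kappa_M$. Being Lipschitz, $\log\kappa_M$ is integrable on
$G(\Z)\ba X$ by Lemma \ref{l2.1}(2). Computing mean values on a common finite
cover, we see that the mean of $\log\kappa_{M'}$ over $Y_n$ is at most
$C+\log P$.

For each simplex $\tau$ of the nerve, lift the corresponding intersection of
balls to $X$ and choose a point $x_\tau$ in the lift. Choose a basis of $M'$
that is Minkowski reduced for the norm at $x_\tau$. This identifies the cochains
supported on $\tau$ with $\Z^{\dim V}\otimes L$. On this summand the coboundary
consists of boundedly many blocks of the form $\pm Z\otimes\rho(\gamma)$. Here
$\rho(\gamma)$ is orthogonal, and $Z$ is the transition matrix between two bases
that are reduced for comparable norms. Hence $\|Z\|\le C\kappa_{M'}(x_\tau)$.
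The torsion of the cohomology embeds in that of the cokernel of the coboundary.
So by Lemma \ref{l4.1} the sum to be estimated is at most
$$C\nu(L)\sum_\tau\big(1+\log\kappa_{M'}(x_\tau)\big)\le
C'\nu(L)\int_{Y_n}(1+\log\kappa_{M'}).$$
The bound for the mean value completes the proof.
\end{proof}

For subgroups of a fixed $S$-arithmetic group a cruder statement will do.

\begin{lem}\label{l4.3}
Let $r_S>0$ and let $\Gamma\subset G(\Z[1/S])$ be a torsion free congruence
subgroup. There is a constant $C(\Gamma)$ with the following property. For every
congruence subgroup $\Gamma'\subset\Gamma$, every congruence quotient $Q$ of
$\Gamma$ and every left ideal $L\subset\Z[Q]$, the groups
$H^i(\Gamma',M_S\otimes L)$ are finite, and
$$\sum_i\log|H^i(\Gamma',M_S\otimes L)|\le C(\Gamma)\,\nu(L)\,[\Gamma:\Gamma'].$$
\end{lem}

\begin{proof}
By the theorem of Blasius, Franke and Grunewald \cite{BFG} (see
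\cite[Chapter XIII]{BW} for anisotropic $G$), the cohomology of an
$S$-arithmetic congruence subgroup with coefficients in $V_\C$ is, up to shifts
of degree, a direct sum of spaces $H^*(\gf,K_\infty;\pi_\infty\otimes V_\C)$.
Here $\pi$ is either trivial or cuspidal with Steinberg components at $S$. These
representations are unitary, so all the summands vanish by strong acyclicity.
Applying this to the kernel of $\Gamma'\to Q$ we get
$H^*(\Gamma',V\otimes L)=0$.

By \cite{BS}, the trivial $\Gamma$-module $\Z$ has a finite resolution by
finitely generated free modules. So the groups in question are finitely
generated over $\Z[1/S]$, and hence finite. By Shapiro's lemma they are computed
by a complex whose terms are sums of a fixed number of copies of
$M_S\otimes L\otimes\Z[\Gamma/\Gamma']$. After multiplication by a fixed unit of
$\Z[1/S]$, the differentials preserve the lattices formed with $M$ in place of
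$M_S$. Their norms are bounded in terms of $\Gamma$, since $\Gamma$ acts
orthogonally on $L\otimes\Z[\Gamma/\Gamma']$. Now apply Lemma \ref{l4.1}.
\end{proof}

The last ingredient shows that cuspidal twists exhaust the regular
representation. For a large prime $\ell$ the group $K_\ell^0$ is hyperspecial,
and we write $G(\F_\ell)$ for its reductive quotient.

\begin{lem}\label{l4.4}
Let $\eta>0$. There are odd primes $\ell_1,\dots,\ell_m$, greater than any given
bound, such that for $Q=\prod_iG(\F_{\ell_i})$ there is an exact sequence of
$Q$-modules
$$0\to L\to\Z[Q]\to L'\to0$$
in which $L$ and $L'$ are left ideals of $\Z[Q]$ with
$$\nu(L')\le\eta|Q|,\qquad\nu(L)\le(1+\eta)|Q|.$$
Moreover, $L$ is cuspidal for every admissible group with
$K_{\ell_i}=K^0_{\ell_i}$ for all $i$.
\end{lem}

\begin{proof}
The reduction of $G$ modulo a large prime $\ell$ has an anisotropic maximal
torus $T$, and at least half of the characters of $T(\F_\ell)$ are in general
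position. By \cite[Theorems 6.8, 7.1 and 8.3]{DL} they give $\gg|T(\F_\ell)|$
irreducible cuspidal representations of degree
$|G(\F_\ell)|_{\ell'}/|T(\F_\ell)|$. So the cuspidal representations fill a
proportion at least $c$ of the regular representation of $G(\F_\ell)$, with
$c>0$ independent of $\ell$.

Take $m$ consecutive primes beyond a fixed large bound. Let $\pi$ be the central
idempotent of $\C[Q]$ belonging to the irreducible representations none of whose
$m$ factors is cuspidal. This set of representations is Galois stable, so
$|Q|\pi\in\Z[Q]$. Let $L$ be the kernel and $L'$ the image of $|Q|\pi$ on
$\Z[Q]$. Then $\rk L'\le(1-c)^m|Q|$. As $\pi$ is an orthogonal projection, $L'$
is generated by vectors of length at most $|Q|$. Hence
$$\nu(L')\le(1-c)^m(1+\log|Q|)\,|Q|.$$
Since $\log|Q|=O(m\log m)$, this is at most $\eta|Q|$ for large $m$. The
subgroup $L$ is primitive, so it has the same covolume as its orthogonal
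complement in $\Z[Q]$. This complement contains $L'$ with finite index. Thus
$\covol(L)\le\covol(L')$, which gives the bound for $\nu(L)$.

Let $U$ be the unipotent radical of a proper parabolic $\Q$-subgroup. By strong
approximation for $U$, the image of $\Lambda\cap U$ in $Q$ is a product of
unipotent radicals of proper parabolic subgroups of the $G(\F_{\ell_i})$. It has
odd order. It fixes no non-zero vector of $L$, because each irreducible
constituent of $L_\C$ has a cuspidal factor.
\end{proof}

\section{The main result}

Fix $s$. A non-empty set $S$ of at most $s$ primes will be called
\emph{$\eps$-good} if it satisfies the conclusion of Theorem \ref{th1.1}.

\begin{theo}\label{th5.1}
For every $\eps>0$ there are $k$ and $p_1$ with the following property. Among
any $k$ pairwise disjoint non-empty sets $S_1,\dots,S_k$, each consisting of at
most $s$ primes greater than $p_1$, at least one is $\eps$-good.
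\end{theo}

\begin{proof}
Let $0<\delta<1/2$ be small in terms of $\eps$ and $t_V$, and take
$k\ge2C_0/\delta$. We take $p_1>2$ so large that for $p>p_1$ the group $G$ is
isotropic over $\Q_p$ and its closure in $\GL_N$ over $\Z_p$ is reductive. One
more condition on $p_1$, depending only on $G$, $M$, $s$ and $\delta$, will be
imposed below.

\emph{The groups.} Let $\Lambda\subset G(\Z)$ be the admissible group for which
$K_p$ is an Iwahori subgroup $I_p\subset K_p^0$ if $p\in S_1\cup\dots\cup S_k$,
and $K_p=K_p^0$ for all other odd $p$. Put
$$\Gamma^j=G(\Q)\cap\Big(G_{S_j}\times\prod_{p\notin S_j}K_p\Big),$$
and let $\Gamma_n^j$ be its principal congruence subgroup of level $2^n$. These
are torsion free congruence subgroups of $G(\Z[1/S_j])$. By strong approximation
$[\Gamma^j:\Gamma^j_n]=[\Lambda:\Lambda_n]$, and a closed chamber is a
fundamental domain for $\Gamma_n^j$ in the building of $G_{S_j}$. The stabilizer
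of the chamber attached to the $I_p$ is $\Lambda_n$, \emph{for every $j$}.

Choose $\eta\le\delta$ with $\eta\,C(\Gamma^j)\le\delta\vol(\Lambda\ba X)$ for
all $j$. Take $Q$, $L$ and $L'$ as in Lemma \ref{l4.4}, with the $\ell_i$
outside all the $S_j$. By strong approximation $\Gamma_n^j$ maps onto $Q$. Let
$\widetilde\Gamma_n^j$ be the kernel, and put
$$v_n=|Q|\vol(\Lambda_n\ba X).$$
By Shapiro's lemma and Lemma \ref{l4.3},
$$e(\widetilde\Gamma_n^j,M_{S_j})=
e(\Gamma_n^j,M_{S_j}\otimes L)+e(\Gamma_n^j,M_{S_j}\otimes L'),$$
and the choice of $\eta$ gives
\begin{equation}\label{5.1}
\big|e(\widetilde\Gamma_n^j,M_{S_j})-e(\Gamma_n^j,M_{S_j}\otimes L)\big|
\le\delta v_n.
\end{equation}

\emph{The faces of the chamber.} Fix $j$ and write $S=S_j$. For a face $F$ of
the chamber let $\Lambda^F$ be its stabilizer in $\Gamma^j$. This is an
admissible group for which $L$ is cuspidal, and the stabilizer of $F$ in
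$\Gamma_n^j$ is $\Lambda^F_n$. At $p\in S$ its level is a parahoric subgroup
$K_p^F\supset I_p$. Let $P_F$ be the product of the primes $p\in S$ with
$K_p^F\ne I_p$. For these primes $[K_p^F:I_p]>p$, so by strong approximation
\begin{equation}\label{5.2}
|Q|\vol(\Lambda_n^F\ba X)\le v_n/P_F.
\end{equation}
The group $K_p^F$ is a union of $I_p$-double cosets of elements of the affine
Weyl group whose length is bounded in terms of the root system. So there is a
universal integer $a$ such that its elements have matrix entries in
$p^{-a}\Z_p$. The intersection $M^F$ of the $\Lambda^F$-translates of $M$ is
therefore a $\Lambda^F$-stable lattice with $P_F^aM\subset M^F\subset M$.

For large $n$ the groups $H^i(\Lambda_n^F,M^F\otimes L)$ are finite, by
Corollary \ref{c2.3} if $G$ is isotropic and by (\ref{2.2}) otherwise. Their
prime-to-$S$ parts are the groups $H^i(\Lambda_n^F,M_S\otimes L)$. Since the
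building is contractible, there is a spectral sequence
$$E_1^{u,i}=\bigoplus_{\dim F=u}H^i(\Lambda_n^F,M_S\otimes L)
\ \Longrightarrow\ H^{u+i}(\Gamma_n^j,M_S\otimes L).$$
It consists of finite groups, and hence
$$e(\Gamma_n^j,M_S\otimes L)=\sum_F(-1)^{\dim F}e(\Lambda_n^F,M_S\otimes L).$$
Since $\nu(L)\le2|Q|$, Proposition \ref{p4.2} and (\ref{5.2}) show that for
large $n$
$$|e(\Lambda_n^F,M_S\otimes L)|\le2C_0\,\frac{1+a\log P_F}{P_F}\,v_n.$$
The number of faces is bounded in terms of $G$ and $s$, and $P_F>p_1$ unless $F$
is the chamber itself. So if $p_1$ is large in terms of $G$, $M$, $s$ and
$\delta$, then for large $n$
\begin{equation}\label{5.3}
\big|e(\Gamma_n^j,M_S\otimes L)-(-1)^{r_S}e(\Lambda_n,M_S\otimes L)\big|
\le\delta v_n.
\end{equation}
In the same way (\ref{1.2}) and (\ref{5.2}) give
\begin{equation}\label{5.4}
\big|\vol_S(\widetilde\Gamma_n^j)-(-1)^{r_S}v_n\big|\le\delta v_n.
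\end{equation}

\emph{The choice of $j$.} Let $h_{n,j}$ be the order of the $S_j$-primary part
of the finite group $\bigoplus_iH^i(\Lambda_n,M\otimes L)$. The sets $S_j$ are
disjoint, so Proposition \ref{p4.2} gives, for large $n$,
$$\sum_{j=1}^k\log h_{n,j}\le\sum_i\log|H^i(\Lambda_n,M\otimes L)|\le2C_0v_n.$$
By the choice of $k$ there is an index $j$ such that
$\log h_{n,j}\le\delta v_n$ for infinitely many $n$. Put $S=S_j$. For these $n$
\begin{equation}\label{5.5}
\big|e(\Lambda_n,M_S\otimes L)-e(\Lambda_n,M\otimes L)\big|\le\delta v_n.
\end{equation}
Finally $(1-\delta)|Q|\le\rk L\le|Q|$, so Proposition \ref{p3.1} shows that for
large $n$
\begin{equation}\label{5.6}
\big|e(\Lambda_n,M\otimes L)+t_Vv_n\big|\le(1+|t_V|)\,\delta v_n.
\end{equation}
Adding (\ref{5.1}), (\ref{5.3}), (\ref{5.5}) and (\ref{5.6}), we find that for
infinitely many $n$
$$\big|(-1)^{r_S}e(\widetilde\Gamma_n^j,M_S)+t_Vv_n\big|
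\le(4+|t_V|)\,\delta v_n.$$
Together with (\ref{5.4}) this gives
$$\Big|\frac{e(\widetilde\Gamma_n^j,M_S)}{\vol_S(\widetilde\Gamma_n^j)}+t_V\Big|
\le\frac{(4+2|t_V|)\,\delta}{1-\delta}\le\eps.$$
The groups $\widetilde\Gamma_n^j$ decrease and have trivial intersection.
Passing to a subsequence along which the quotient converges, we see that $S_j$
is $\eps$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Consider the non-empty sets of at most $s$ primes greater than $p_1$ which are
not $\eps$-good. By Theorem \ref{th5.1}, a pairwise disjoint family of such sets
has fewer than $k$ members. Take a maximal one, and let $p_0\ge p_1$ exceed
every prime that occurs in it. A non-empty set of at most $s$ primes greater
than $p_0$ is disjoint from all members of the family. By maximality it is
$\eps$-good.
\end{proof}

{\bf Remarks.} 1) The proof bounds the number of exceptions, though not their
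size. For $s=1$ it shows that at most $O(1/\eps)$ primes greater than $p_1$ fail
to be $\eps$-good, with a universal implied constant.

2) To treat a prescribed set $S$ by this method, one would need to know that the
$S$-primary part of the torsion of congruence subgroups grows subexponentially.
We do not prove this. The towers that we obtain have bounded level away from
$2$, so they are not cofinal among the congruence subgroups of $G(\Z[1/S])$.

\end{document}
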